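\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fF}{\mathsf{F}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ar}{\mathsf{ar}}
\newcommand{\ra}{\rightarrow}

\title{Axiomatizability by Disjunctive Existential Rules:\\
A Single Structural Property and Optimal Linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calautti, Console and Pieris characterized finite axiomatizability by disjunctive existential rules with $n$ universal variables, $m$ existential variables and $\ell$ disjuncts through three properties, one of which quantifies over formulas. We show that one property, defined through products and homomorphisms alone, is enough. Our characterization holds within any class of structures, in particular the finite ones. It allows each parameter to be unbounded, and it extends to disjunctive equality rules and denial constraints. We prove that the property cannot be split into properties that involve only two of the three parameters. We then determine the exact cost of linearity: an axiomatizable collection that is closed under unions has a linear axiomatization with $\ell(n+1)^m$ disjuncts per rule, and this is optimal for all $n,m\geq1$ and $\ell\geq2$. Finally, we settle both questions left open about rewriting guarded rules into linear ones. The number of disjuncts has no polynomial bound, and yet a rewriting can be computed in double-exponential time, even from frontier-guarded rules. The output itself may need double-exponential size.
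\end{abstract}

\section{Introduction}

A logical formalism can be described by its syntax, or by the collections of structures that it defines. A model-theoretic characterization links the two descriptions. It states that, for every collection $\cC$ of structures, the following are equivalent:
\begin{enumerate}
\item $\cC$ is the collection of models of a (finite) set of sentences of the formalism.
\item $\cC$ has certain structural properties.
\end{enumerate}
Such a result says the most when item (2) does not mention formulas. It is most useful when item (2) also keeps track of syntactic resources, since it then yields lower bounds on them. We give a result of this kind for disjunctive existential rules, and use it to obtain exact bounds on the number of disjuncts.

\subsection{Known Characterizations for Rules}

Makowsky and Vardi \cite{MV86} treated rules without existential variables, and ten Cate and Kolaitis \cite{CK09} treated source-to-target rules. Console, Kolaitis and Pieris \cite{CKP21} characterized existential rules with $n$ universal and $m$ existential variables by criticality, closure under direct products, and $(n,m)$-locality. See \cite{KP24} for finite structures. Zhang, Zhang and Jiang \cite{ZZJ20} proved preservation theorems for several rule languages. These start from first-order sentences or from rules, and do not track the three parameters considered here.

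The closest work is that of Calautti, Console and Pieris \cite{CCP25}, whose main result is as follows. Its three properties are recalled in Section~\ref{sec:comparison}.

\begin{theorem}[\cite{CCP25}]\label{thm:old}
Let $n,m\geq0$ and $\ell>0$ be integers with $n+m>0$. A collection of countable structures is finitely axiomatizable by disjunctive existential rules with at most $n$ universal variables, $m$ existential variables per disjunct, and $\ell$ disjuncts iff it is critical, closed under repairable direct products, and diagrammatically $(n,m,\ell)$-compatible.
\end{theorem}

They give variants for linear and guarded rules. They also show that, if such a collection over a schema $\bS$ has a finite linear axiomatization, then it has one with $\ell\,|\bS|\,(n+m+1)^{m\cdot\ar(\bS)}$ disjuncts per rule. From this they obtain a triple-exponential algorithm that rewrites guarded rules into linear ones. They leave three problems open: covering disjunctive equality rules and denial constraints, finding a polynomial bound on the number of disjuncts, and rewriting in double-exponential time.

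\subsection{From Diagrams to Products}

Diagrammatic compatibility ranges over sets of formulas, which play the role of rule heads. We replace these sets by partitions of the factors of a product. Our results are the following.

\begin{itemize}
\item A single formula-free property, \emph{$(n,m,\ell)$-product-locality}, replaces all three properties of Theorem~\ref{thm:old} (Theorem~\ref{thm:main}). The result holds within any class of structures, for bounded or unbounded parameters, and also for linear, guarded and frontier-guarded rules. It extends to equality rules and denial constraints (Theorem~\ref{thm:mixed}), which solves the first open problem.

\item A property involving all three parameters is unavoidable (Proposition~\ref{prop:nosplit}). In particular, no closure property depending only on $\ell$ can be added to $(n,m)$-locality to obtain a characterization. If only $n$ is to be controlled, then diagrammatic compatibility can be replaced by first-order definability and a plain closure property (Theorem~\ref{thm:fo}).

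\item An axiomatizable collection has a linear axiomatization iff it is closed under unions. For $n,m\geq1$ and $\ell\geq2$, the worst-case number of disjuncts is exactly $\ell(n+1)^m$ (Theorem~\ref{thm:linear}). For guarded axiomatizations, no bound independent of the schema exists (Theorem~\ref{thm:guarded}).

\item Frontier-guarded rules can be rewritten into linear rules, or into guarded rules, in double-exponential time whenever a rewriting exists (Theorem~\ref{thm:algorithm}). There are guarded inputs with $O(k^2)$ symbols whose linear rewritings need a rule with $4^k$ disjuncts, and $2^{2^k}$ disjuncts overall (Theorem~\ref{thm:size}). Thus the second open problem has a negative answer and the third a positive one.
\end{itemize}

\section{Preliminaries}

We write $[k]$ for $\{1,\ldots,k\}$.

\paragraph{Structures.} A schema $\bS$ is a finite set of predicates of positive arity, and $\ar(\bS)$ is its maximum arity. A structure $I$ has a domain $\dom(I)$ and a set of facts over that domain. We write $I\subseteq J$ if every fact of $I$ is a fact of $J$. A finite set $K$ of facts is viewed as a structure whose domain consists of the elements that occur in $K$. A \emph{homomorphism} $I\ra J$ is a function on the elements occurring in facts of $I$ that sends facts to facts. It \emph{fixes} $X$ if it is the identity on the elements of $X$ on which it is defined. A structure is \emph{critical} if it has all possible facts over its non-empty domain. Structures are countable, except possibly for the auxiliary products of Section~\ref{sec:properties}.

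\paragraph{Queries.} A \emph{query over} a finite set $X$ of constants is a non-empty finite set of atoms whose arguments are variables or elements of $X$. Queries are taken up to renaming of variables. A query \emph{holds} in $I$ if some assignment to its variables turns all its atoms into facts of $I$. An \emph{$m$-query} has at most $m$ variables.

\paragraph{Rules.} A rule is a constant-free sentence $\forall\bar x\,(\phi(\bar x)\ra\psi_1\vee\dots\vee\psi_k)$. Its body $\phi$ is a possibly empty conjunction of atoms in which all of $\bar x$ occur. We omit the universal quantifiers. The rule is
\begin{itemize}
\item a \emph{disjunctive existential rule} (dexr) if $k\geq1$ and each $\psi_i$ is an existentially quantified non-empty conjunction of atoms;
\item a \emph{disjunctive equality rule} (deqr) if $k\geq1$ and each $\psi_i$ equates two variables of $\bar x$;
\item a \emph{denial constraint} if $k=0$.
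\end{itemize}
An \emph{$(n,m,\ell)$-dexr} has $|\bar x|\leq n$, at most $m$ existential variables in each disjunct, and $k\leq\ell$. We define \emph{$(n,\ell)$-deqrs} and \emph{$n$-denials} in the same way. Always $n,m\geq0$ and $\ell\geq1$, and the value $\omega$ means that no bound is imposed.

The \emph{frontier} of a rule consists of the body variables that occur in its head. A set is \emph{guarded} in a set of atoms if it is empty or all its members occur together in one atom. A dexr is \emph{frontier-guarded} if its frontier is guarded in its body, \emph{guarded} if $\bar x$ is, and \emph{linear} if its body has at most one atom. The four \emph{formats} of dexrs are: arbitrary, frontier-guarded, guarded, and linear.

Let $K$ be a finite set of facts, and let $G$ be a finite set of queries, or of equalities, over $\dom(K)$. We write $\rho(K,G)$ for the rule with body $K$ and head $\bigvee G$, with the constants read as universal variables. Thus $J\models\rho(K,G)$ iff, for every homomorphism $h:K\ra J$, there is $q\in G$ such that $h(q)$ holds in $J$.

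\paragraph{Axiomatizability.} Fix an \emph{ambient class} $\cU$ of $\bS$-structures that is closed under isomorphisms. A \emph{collection} is a subclass $\cC\subseteq\cU$ closed under isomorphisms. A set $\Sigma$ \emph{axiomatizes} $\cC$ if $\cC=\{I\in\cU\mid I\models\Sigma\}$. A rule is \emph{valid in $\cC$} if all members of $\cC$ satisfy it. In \cite{CCP25}, $\cU$ consists of all countable structures.

\section{Model-theoretic Properties}\label{sec:properties}

We first define products over a finite set of elements, and then the property used in our characterization.

\subsection{Anchored Products}

An \emph{$n$-anchor of $I$} is a pair $(K,X)$, where $K\subseteq I$ is a finite set of facts, $|\dom(K)|\leq n$, and $X\subseteq\dom(K)$. It has the format
\begin{itemize}
\item \emph{arbitrary} if $X=\dom(K)$;
\item \emph{frontier-guarded} if $X$ is guarded in $K$;
\item \emph{guarded} if $X=\dom(K)$ and $X$ is guarded in $K$;
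\item \emph{linear} if $X=\dom(K)$ and $K$ has at most one fact.
\end{itemize}
A \emph{family in $\cC$} for $(K,X)$ is a possibly empty family $(h_s:K\ra J_s)_{s\in S}$ of homomorphisms with $J_s\in\cC$. For $T\subseteq S$, the \emph{anchored product} $P_T$ has domain
\[
X\ \sqcup\ \prod_{s\in T}\dom(J_s).
\]
For $s\in T$, let $\pi_s$ be $h_s$ on $X$ and the $s$-th projection elsewhere. Then $R(\bar u)$ is a fact of $P_T$ iff $R(\pi_s(\bar u))$ is a fact of $J_s$ for all $s\in T$. In other words, we take the direct product and add each $c\in X$ as a twin of $(h_s(c))_{s\in T}$. Note that $P_\emptyset$ is critical.

We write $P_T\ra_m I$ if every finite substructure of $P_T$ induced by $X$ and at most $m$ further elements has a homomorphism to $I$ that fixes $X$. This is the neighbourhood condition of \cite{CKP21}. The next lemma is a form of the familiar link between products and conjunctive queries; see, e.g., \cite{BR17,CDFL23}.

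\begin{lemma}\label{lem:product}
A query $q$ over $X$ holds in $P_T$ iff $h_s(q)$ holds in $J_s$ for all $s\in T$. Moreover, $P_T\ra_m I$ iff every $m$-query over $X$ that holds in $P_T$ holds in $I$.
\end{lemma}

\begin{proof}
An assignment witnessing $q$ in $P_T$ can be composed with each $\pi_s$. Conversely, assignments in the factors can be combined coordinatewise.

An assignment witnessing an $m$-query uses at most $m$ elements outside $X$, so $P_T\ra_m I$ transfers it to $I$. Conversely, take the facts of $P_T$ over $X\cup Z$, where $Z$ is a finite set of at most $m$ further elements. If there are any, they form an $m$-query once $Z$ is read as a set of variables. An assignment witnessing this query in $I$ gives the required homomorphism.
\end{proof}

\subsection{Product-Locality}

An \emph{$\ell$-partition} of $S$ is a finite list $T_1,\ldots,T_k$, with $1\leq k\leq\ell$, of pairwise disjoint and possibly empty classes whose union is $S$. A family for an anchor of $I$ is \emph{$(m,\ell)$-robust} if every $\ell$-partition of its index set has a class $T$ with $P_T\ra_m I$.

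\begin{definition}
Fix a format $\fF$. A collection $\cC$ \emph{$(n,m,\ell)$-supports} $I$ if every $n$-anchor of $I$ of format $\fF$ has an $(m,\ell)$-robust family in $\cC$. It is \emph{$(n,m,\ell)$-product-local} for $\fF$ if it contains every $I\in\cU$ that it $(n,m,\ell)$-supports.
\end{definition}

When no format is named, the arbitrary format is meant. Every critical structure is supported by means of empty families, so criticality needs no separate requirement.

\begin{example}
As in \cite{CCP25}, consider the models of $A(x)\ra B(x)\vee C(x)$, and let $I=K=\{A(a)\}$. Take the inclusions of $K$ into $\{A(a),B(a)\}$ and $\{A(a),C(a)\}$. Their anchored product has only $A$-facts, so this family is $(\omega,1)$-robust. The partition into singletons shows that it is not $(0,2)$-robust.
\end{example}

\section{Axiomatizability by Disjunctive Existential Rules}\label{sec:main}

Our characterization is the following.

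\begin{theorem}\label{thm:main}
For every ambient class, collection $\cC$, format $\fF$, and parameters $n,m,\ell\leq\omega$, the following are equivalent:
\begin{enumerate}
\item $\cC$ is axiomatizable by $(n,m,\ell)$-dexrs of format $\fF$.
\item $\cC$ is $(n,m,\ell)$-product-local for $\fF$.
\end{enumerate}
If $n$ and $m$ are finite, then the axiomatization in (1) can be taken finite.
\end{theorem}

\subsection{Proving the Characterization}

Let $(K,X)$ be an anchor of $I$. A \emph{test} is a query over $X$ or an equality between elements of $X$. An index $s$ of a family \emph{passes} the test $q$ if $h_s(q)$ holds in $J_s$. For a set $\cQ$ of tests, a set $T$ of indices is \emph{$\cQ$-good} if every test of $\cQ$ that is passed by all $s\in T$ holds in $I$. The next lemma extends to $\ell$ disjuncts the product argument that McKinsey \cite{McK43} used to eliminate disjunction.

\begin{lemma}[Partition Lemma]\label{lem:partition}
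The following are equivalent:
\begin{enumerate}
\item[(a)] There is a family in $\cC$ for $(K,X)$ such that every $\ell$-partition has a $\cQ$-good class.
\item[(b)] For every non-empty finite set $G\subseteq\cQ$ of at most $\ell$ tests that fail in $I$, the rule $\rho(K,G)$ is not valid in $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $G=\{q_1,\ldots,q_k\}$ violates (b), and take any family in $\cC$. Every index passes some $q_i$. Put it into $T_i$ for the least such $i$. All members of $T_i$ pass $q_i$, which fails in $I$. Hence no class is good, and (a) fails.

Now assume (b), and let $S$ consist of all the sets $G$ described there. For each $G\in S$, choose $h_G:K\ra J_G\in\cC$ that passes no test of $G$. Suppose that an $\ell$-partition $T_1,\ldots,T_k$ of $S$ has no good class. For each $i$, pick $q_i\in\cQ$ that fails in $I$ and is passed by all members of $T_i$. The set $G=\{q_1,\ldots,q_k\}$ is itself an index, so it lies in some $T_i$. It then passes $q_i\in G$, contrary to the choice of $h_G$.
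\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Sigma$ be the set of all $(n,m,\ell)$-dexrs of format $\fF$ that are valid in $\cC$. Item (1) holds iff every model of $\Sigma$ in $\cU$ belongs to $\cC$. It therefore suffices to show that $\cC$ supports $I$ iff $I\models\Sigma$.

Take for $\cQ$ the $m$-queries over $X$. By Lemma~\ref{lem:product}, $T$ is $\cQ$-good iff $P_T\ra_m I$. Hence $\cC$ supports $I$ iff condition (b) holds at every $n$-anchor of $I$ of format $\fF$.

If (b) fails at such an anchor, then the rule $\rho(K,G)$ in question belongs to $\Sigma$ and is violated in $I$. Conversely, let $I$ violate $\sigma\in\Sigma$ under an assignment $h$ to the body variables. Let $K$ be the image of the body. Let $X$ be the image of the frontier if $\fF$ is the frontier-guarded format, and let $X=\dom(K)$ otherwise. Then $(K,X)$ is an $n$-anchor of format $\fF$. The disjuncts of $\sigma$, instantiated by $h$, form a non-empty set $G$ of at most $\ell$ $m$-queries over $X$ that fail in $I$. The rule $\rho(K,G)$ arises from $\sigma$ by identifying universal variables, so it is valid in $\cC$. Thus (b) fails.

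For finite $n$ and $m$, the set $\Sigma$ is finite up to logical equivalence.
\end{proof}

For finite $m$, the families built in the proof are finite. So, when $\cU$ consists of the finite structures, only finite structures are involved. We shall derive lower bounds from the following consequence of the theorem.

\begin{lemma}\label{lem:pigeon}
Let $I\in\cU\setminus\cC$ and $N\geq2$. Suppose that every $n$-anchor $(K,X)$ of $I$ of format $\fF$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $K\subseteq J\subseteq I$ for some $J\in\cC$;
\item[(ii)] it has a family in $\cC$ with $N$ indices such that $P_{\{s,t\}}\ra_m I$ for all $s\neq t$.
\end{enumerate}
Then $\cC$ is not axiomatizable by $(n,m,N-1)$-dexrs of format $\fF$.
\end{lemma}

\begin{proof}
In case (i), the inclusion $K\subseteq J$ alone is a robust family, since the projection maps its anchored product into $J\subseteq I$ and fixes $X$. In case (ii), every $(N-1)$-partition has a class $T$ with two distinct members, and $P_T\ra_m I$ by Lemma~\ref{lem:product}. So $\cC$ supports $I$ without containing it.
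\end{proof}

\subsection{Equality Rules and Denial Constraints}

Deqrs are not preserved by repairable direct products. For instance, $\{R(a,a,b)\}$ and $\{R(a,b,b)\}$ satisfy $R(x,y,z)\ra x=y\vee y=z$, but no structure containing their product does. Partitions handle such rules directly. Call a family \emph{$e$-separating} if every $e$-partition has a class $T$ for which $c\mapsto(h_s(c))_{s\in T}$ is injective on $X$.

\begin{theorem}\label{thm:mixed}
A collection $\cC$ is axiomatizable by $(n,m,\ell)$-dexrs, $(n',e)$-deqrs and $n''$-denials iff it contains every $I\in\cU$ such that, for anchors of the arbitrary format:
\begin{enumerate}
\item every $n$-anchor of $I$ has an $(m,\ell)$-robust family in $\cC$;
\item every $n'$-anchor of $I$ has an $e$-separating family in $\cC$;
\item every $n''$-anchor of $I$ has a non-empty family in $\cC$.
\end{enumerate}
Any of the three kinds of rules may be omitted together with its condition. For finite parameters, the axiomatization can be taken finite.
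\end{theorem}

\begin{proof}
It suffices to see that each condition holds iff $I$ satisfies all the rules of the corresponding kind that are valid in $\cC$. For (1), this was shown above. For (2), repeat that argument with $\cQ$ the set of equalities over $X$. A class is $\cQ$-good exactly when the map in the definition is injective. For (3), an anchor $(K,X)$ has no non-empty family iff $\rho(K,\emptyset)$ is valid in $\cC$. This rule is violated in $I$. Conversely, if $I$ violates a valid $n''$-denial, then the image of its body is such a $K$.
\end{proof}

\subsection{Product-Locality vs Diagrammatic Compatibility}\label{sec:comparison}

Here $\cU$ consists of all countable structures. In our notation, the properties of Theorem~\ref{thm:old} read as follows.
\begin{itemize}
\item $\cC$ is \emph{critical} if it contains a critical structure of every positive finite size.
\item $\cC$ is \emph{closed under repairable direct products} if, for all $J,J'\in\cC$, some $L\in\cC$ contains their direct product and has a homomorphism to $J$ that extends the projection.
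\item $\cC$ is \emph{diagrammatically $(n,m,\ell)$-compatible} if it contains every $I$ with the following property. Let $K$ be an induced substructure of $I$ with at most $n$ elements, each occurring in a fact of $K$. Let $G$ be a set of at most $\ell$ $m$-queries over $\dom(K)$ that fail in $I$. Then some $J\in\cC$ contains $K$ and satisfies no member of $G$.
\end{itemize}

\begin{lemma}\label{lem:injective}
Let $\cC$ be critical and closed under repairable direct products, $K$ a finite set of facts, and $G$ a finite set of queries over $\dom(K)$. If $G=\emptyset$ or $\rho(K,G)$ is not valid in $\cC$, then some $J\in\cC$ contains $K$ and satisfies no member of $G$.
\end{lemma}

\begin{proof}
Take a critical $J'\in\cC$ containing $K$. This settles the case $G=\emptyset$. Otherwise, let $h:K\ra J_0\in\cC$ violate $\rho(K,G)$, and let $L\in\cC$ be a repairable direct product of $J_0$ and $J'$. The map $c\mapsto(h(c),c)$ is an injective homomorphism $K\ra L$, and its composition with $L\ra J_0$ is $h$. Renaming each $(h(c),c)$ to $c$ turns $L$ into the required structure.
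\end{proof}

Suppose that $\cC$ has the three properties and supports $I$. By Lemmas~\ref{lem:partition} and~\ref{lem:injective}, $I$ has the property in the third item, so $I\in\cC$. Hence the main direction of Theorem~\ref{thm:old} follows from Theorem~\ref{thm:main}.

For $\ell=1$, the characterization in \cite{CKP21} keeps products and locality apart. One might hope to do the same for every $\ell$. It is noted in \cite{CCP25} that $(n,m)$-locality does not by itself detect $\ell$. In fact, no way of separating the parameters can succeed.

\begin{proposition}\label{prop:nosplit}
Some collection is axiomatizable by $(4,1,2)$-dexrs, by $(3,2,2)$-dexrs, and by $(3,1,3)$-dexrs, but not by $(3,1,2)$-dexrs. Hence axiomatizability by $(n,m,\ell)$-dexrs is not a conjunction of properties each of which depends on at most two of $n,m,\ell$.
\end{proposition}

If only $n$ matters, a simpler property is available. Say that $I$ is \emph{$n$-covered} by $\cC$ if every finite set of facts $K\subseteq I$ with $|\dom(K)|\leq n$ is contained in some $J\in\cC$ that has a homomorphism to $I$ fixing $\dom(K)$. The collection is \emph{closed under $n$-covers} if it contains every structure that it $n$-covers.

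\begin{theorem}\label{thm:fo}
For an integer $n\geq0$, a collection is finitely axiomatizable by dexrs with at most $n$ universal variables iff it is critical, closed under repairable direct products, closed under $n$-covers, and definable by a first-order sentence.
\end{theorem}

This is an analogue for homomorphisms of the theorem on $k$-ary covered extensions of Sankaran, Adsul and Chakraborty \cite{SAC13}. Its proof uses compactness, and we do not claim it for finite structures. The last two results are proved in Appendix~\ref{app:main}.

\section{Axiomatizability by Linear and Guarded Rules}\label{sec:guarded}

Theorem~\ref{thm:main} already characterizes these two formats. We now ask how many disjuncts it costs to pass to them. In this section, $n,m,\ell$ are finite, and $\cU$ consists either of all countable structures or of all finite structures.

A collection is \emph{closed under unions} if $J_1\cup\dots\cup J_k\in\cC$ whenever $k\geq1$ and all $J_i\in\cC$. It is \emph{closed under coherent unions} if this holds whenever each $J_i$ is an induced substructure of the union. Union properties of this kind were used for non-disjunctive rules in \cite{ZZJ20}.

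\begin{theorem}\label{thm:linear}
Let $\cC$ be axiomatizable by $(n,m,\ell)$-dexrs. Put $\ell'=1$ if $\ell=1$, and $\ell'=\ell(n+1)^m$ otherwise. The following are equivalent:
\begin{enumerate}
\item $\cC$ is axiomatizable by linear dexrs.
\item $\cC$ is closed under unions.
\item $\cC$ is finitely axiomatizable by linear $(n,m,\ell')$-dexrs.
\end{enumerate}
For all $n,m\geq1$ and $\ell\geq2$, the value $\ell'$ cannot be lowered. This is so even if $\cC$ is given by guarded dexrs and the linear dexrs may use any number of variables.
\end{theorem}

\begin{theorem}\label{thm:guarded}
The same equivalences hold for guarded dexrs and coherent unions, with $\ell'=1$ if $\ell=1$, and $\ell'=\ell(n+1)^m+|\bS|\,n^{\ar(\bS)}$ otherwise. Already for $(n,m,\ell)=(3,1,2)$, no value of $\ell'$ independent of $\bS$ is sufficient.
\end{theorem}

\subsection{The Upper Bounds}

Let $\Sigma$ be a finite set of $(n,m,\ell)$-dexrs that axiomatizes $\cC$.

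\begin{lemma}\label{lem:counter}
For a finite set $G$ of queries over $\dom(K)$, the rule $\rho(K,G)$ is not valid in $\cC$ iff some $J\in\cC$ contains $K$ and satisfies no member of $G$.
\end{lemma}

\begin{proof}
Let $h:K\ra J_0\in\cC$ violate the rule, and let $J$ be the anchored product of this one homomorphism, with $X=\dom(K)$. The projection $J\ra J_0$ is surjective, and it preserves and reflects facts. Hence $J\models\Sigma$, and $J$ is finite if $J_0$ is. Clearly $K\subseteq J$, and no member of $G$ holds in $J$ by Lemma~\ref{lem:product}. The converse is immediate.
\end{proof}

We use a decomposition of queries that also appears in \cite{ZZJ20,CCP25}. An \emph{$X$-instance} of a query is obtained by replacing some of its variables, possibly none, by elements of $X$. Link two atoms of a query if they share a variable. The \emph{components} of the query are the resulting connected sets of atoms. In particular, each ground atom is a component by itself. Distinct components share no variable. Hence, if all components of some $X$-instance of $q$ hold in a structure, so does $q$.

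\begin{lemma}\label{lem:split}
Let $U$ be the union of structures $J_t$ whose domains pairwise intersect within $X$. If a query over $X$ holds in $U$, then it has an $X$-instance each of whose components holds in some $J_t$ under an assignment that avoids $X$.
\end{lemma}

\begin{proof}
Take a witnessing assignment, and substitute the variables that it sends into $X$. Two atoms that share a remaining variable are sent to facts that share an element outside $X$. This element belongs to only one $J_t$, which must contain both facts.
\end{proof}

Fix $n$ constants. An \emph{obligation} of $\Sigma$ is a pair $(K,H)$ obtained by the following choices:
\begin{enumerate}
\item a rule $\sigma\in\Sigma$ with non-empty body, and a map $h$ from its body variables to the fixed constants, whose image we call $X$;
\item a set $K$ of facts over $X$ that contains the image of the body;
\item one component of every $X$-instance of every disjunct of $\sigma$ instantiated by $h$. The chosen components form the set $H$.
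\end{enumerate}
Each disjunct has at most $(n+1)^m$ instances, so $|H|\leq\ell(n+1)^m$.

For a fact $\alpha\in K$, let $X_\alpha$ be the set of its arguments, and let $H_\alpha$ consist of the members of $H$ whose constants lie in $X_\alpha$. Let $K_\alpha$ consist of the facts of $K$ over $X_\alpha$, and let $N_\alpha$ consist of all other ground atoms over $X_\alpha$, each viewed as a query. The \emph{linear candidates} and the \emph{guarded candidates} of the obligation are, respectively, the rules
\[
\rho(\{\alpha\},H_\alpha)\qquad\text{and}\qquad\rho(K_\alpha,H_\alpha\cup N_\alpha)\qquad(\alpha\in K).
\]
A candidate that is valid in $\cC$ has a non-empty head, because $\cC$ contains a critical structure.

\begin{lemma}\label{lem:criterion}
The following are equivalent:
\begin{enumerate}
\item $\cC$ is axiomatizable by linear (resp., guarded) dexrs.
\item $\cC$ is closed under unions (resp., coherent unions).
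\item Every obligation has a linear (resp., guarded) candidate that is valid in $\cC$.
\item $\cC$ is axiomatized by the set $\Lambda$ that consists of the valid linear (resp., guarded) candidates of all obligations and the rules of $\Sigma$ with empty body.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. The image of a linear body in a union lies in one of the united structures, and this structure supplies the head. For a guarded body in a coherent union, take the structure that contains the image of the guard.

$(2)\Rightarrow(3)$. Suppose that $(K,H)$, obtained from $\sigma$ and $h$, has no valid candidate. For each $\alpha\in K$, Lemma~\ref{lem:counter} gives $J_\alpha\in\cC$ that contains the body of the candidate for $\alpha$ and satisfies none of its disjuncts. Rename elements so that $\dom(J_\alpha)\cap X=X_\alpha$ and the domains are pairwise disjoint outside $X$. Let $U$ be the union of the $J_\alpha$. In the guarded case, the facts of $J_\alpha$ over $X_\alpha$ are exactly $K_\alpha$. So the structures agree on their overlaps, and the union is coherent. In both cases, $U\in\cC$ and $K\subseteq U$.

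Some disjunct of $\sigma$, instantiated by $h$, therefore holds in $U$. Take the $X$-instance given by Lemma~\ref{lem:split}, and the component $q\in H$ that was chosen from it. Then $q$ holds in some $J_\alpha$. Its constants thus lie in $X_\alpha$, so $q\in H_\alpha$. This contradicts the choice of $J_\alpha$.

$(3)\Rightarrow(4)$. All rules of $\Lambda$ are valid in $\cC$. Suppose that $I\models\Lambda$ violates $\sigma\in\Sigma$ under $h$. Then $\sigma$ has a non-empty body. After renaming, the image $X$ of $h$ lies among the fixed constants. Let $K$ consist of all facts of $I$ over $X$. Every $X$-instance of every instantiated disjunct has a component that fails in $I$. Choose such components to form $H$. All candidates of $(K,H)$ are violated in $I$. By (3), one of them is in $\Lambda$, a contradiction.

$(4)\Rightarrow(1)$ is trivial.
\end{proof}

For $\ell\geq2$, the lemma gives the equivalences in Theorems~\ref{thm:linear} and~\ref{thm:guarded}. For $\ell=1$, the collection is closed under finite direct products. Each valid $\rho(K,G)$ then has a valid strengthening $\rho(K,\{q\})$ with $q\in G$. Otherwise, a product of counterexamples, one for each $q\in G$, would violate $\rho(K,G)$. Replacing the candidates in $\Lambda$ by these rules gives $\ell'=1$.

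\subsection{The Lower Bounds}

We prove the last part of Theorem~\ref{thm:linear}. The last part of Theorem~\ref{thm:guarded} is proved in Appendix~\ref{app:guarded}.

Let $n,m\geq1$, $\ell\geq2$ and $W=[\ell]\times\{0,\ldots,n\}^m$. The schema has an $n$-ary predicate $A$, $m$-ary predicates $R_1,\ldots,R_\ell$, and a unary predicate $D_w$ for each $w\in W$. Write $D(v)$ for $\bigwedge_{w\in W}D_w(v)$, and $\bar x$ for $x_1,\ldots,x_n$. For $w=(i,s_1,\ldots,s_m)$, put
\[
q_w=\exists x_0\,\big(D(x_0)\wedge R_i(x_{s_1},\ldots,x_{s_m})\big),\qquad
Q=\bigvee_{i\in[\ell]}\exists z_1\ldots z_m\,\Big(R_i(\bar z)\wedge\bigwedge_{p\in[m]}D(z_p)\Big).
\]
Let $\cC$ be axiomatized by the guarded $(n,m,\ell)$-dexrs
\begin{align}
A(\bar x)&\ \ra\ \big(D_w(x_1)\wedge\dots\wedge D_w(x_n)\big)\vee q_w\qquad(w\in W),\label{eq:escape}\\
A(\bar x)\wedge D(x_1)\wedge\dots\wedge D(x_n)&\ \ra\ Q.\label{eq:join}
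\end{align}
These rules imply $A(\bar x)\ra Q\vee\bigvee_{w}q_w$. That rule in turn implies \eqref{eq:join}, because each $q_w$ implies $Q$ when all of $D(x_1),\ldots,D(x_n)$ hold. Hence $\cC$ has a linear axiomatization.

Let $I$ have the elements $a_1,\ldots,a_n$ and $c_w$ for $w\in W$. Its facts are $A(\bar a)$, all $D_u(a_j)$, all $D_u(c_w)$ with $u\neq w$, and all $R_i$-facts that mention some $c_w$. Then $I$ violates \eqref{eq:join}, while $I$ without $A(\bar a)$ belongs to $\cC$. So case (i) of Lemma~\ref{lem:pigeon} applies to every linear anchor except the one with $K=\{A(\bar a)\}$.

For $w=(i,s_1,\ldots,s_m)$, let $J_w$ have the elements $a_0,a_1,\ldots,a_n$. Its facts are $A(\bar a)$, $R_i(a_{s_1},\ldots,a_{s_m})$, all $D_u(a_0)$, and all $D_u(a_j)$ with $u\neq w$ and $j\in[n]$. The rule \eqref{eq:escape} for $w$ holds in $J_w$ through $q_w$. The other rules \eqref{eq:escape} hold through their first disjunct, and \eqref{eq:join} holds vacuously. Thus the inclusions $K\subseteq J_w$ form a family in $\cC$.

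For $w\neq w'$, map $P_{\{w,w'\}}$ to $I$ by fixing $a_1,\ldots,a_n$ and setting
\[
(a_j,a_{j'})\ \mapsto\
\begin{cases}
a_j&\text{if }j=j'\neq0,\\
a_1&\text{if }j=j'=0,\\
c_w&\text{if }j\neq j'\text{ and }j\neq0,\\
c_{w'}&\text{if }j\neq j'\text{ and }j=0.
\end{cases}
\]
All $A$-facts go to $A(\bar a)$. The $D_u$-facts are preserved, since an element sent to $c_w$ lacks $D_w$, and likewise for $w'$. An $R_i$-fact exists only if $w$ and $w'$ both start with $i$. They then differ in another coordinate, so some argument of the fact goes to $c_w$ or $c_{w'}$, and the image is a fact of $I$. The map is therefore a homomorphism. By Lemma~\ref{lem:pigeon}, $\cC$ is not axiomatizable by linear $(\omega,\omega,|W|-1)$-dexrs. Since $|W|=\ell(n+1)^m$, Theorem~\ref{thm:linear} follows.\qed

\section{From Frontier-Guarded to Linear Rules}\label{sec:rewriting}

We return to the class of all countable structures, and consider the following problem.

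\begin{center}
\fbox{\begin{tabular}{ll}
PROBLEM: & \textsf{FG-to-L}\\
INPUT: & A finite set $\Sigma$ of frontier-guarded dexrs.\\
OUTPUT: & An equivalent finite set of linear dexrs, or \textsf{fail} if there is none.
\end{tabular}}
\end{center}

The problem \textsf{FG-to-G} asks for guarded dexrs instead. The problem \textsf{G-to-L} of \cite{CCP25} is the restriction of \textsf{FG-to-L} to guarded inputs.

\begin{theorem}\label{thm:algorithm}
\textsf{FG-to-L} and \textsf{FG-to-G} are computable in double-exponential time. Deciding whether a linear rewriting exists is \textup{2EXPTIME}-complete, both for guarded and for frontier-guarded inputs.
\end{theorem}

\begin{theorem}\label{thm:size}
For every $k\geq2$, there is a set $\Sigma_k$ of guarded $(3k+2,3k,2)$-dexrs, with $O(k^2)$ symbols, that is equivalent to a finite set of linear dexrs. Every such set has a rule with at least $4^k$ disjuncts, and has at least $2^{2^k}$ disjuncts in total.
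\end{theorem}

\subsection{The Algorithm}

Let $s$ be the size of $\Sigma$, and let the schema consist of the predicates in $\Sigma$. A candidate may have exponentially many disjuncts, but each of them has at most $s$ atoms. The next lemma shows that this is enough. It is proved in Appendix~\ref{app:rewriting}.

\begin{lemma}\label{lem:types}
Let $K$ be a set of facts with $|\dom(K)|\leq s$, and let $G$ be a set of queries over $\dom(K)$ with at most $s$ atoms each. One can decide in time $2^{2^{\mathrm{poly}(s)}}$ whether some model of $\Sigma$ contains $K$ and satisfies no member of $G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
The set $\Sigma$ consists of $(n,m,\ell)$-dexrs with $n,m,\ell\leq s$. The number of its obligations is at most
\[
|\Sigma|\cdot n^n\cdot2^{|\bS|\,n^{\ar(\bS)}}\cdot s^{\ell(n+1)^m}\ \leq\ 2^{2^{\mathrm{poly}(s)}},
\]
and each has at most exponentially many candidates. Test all candidates of the desired kind for validity, using Lemmas~\ref{lem:counter} and~\ref{lem:types}. If every obligation has a valid candidate, return the set $\Lambda$ of Lemma~\ref{lem:criterion}. Otherwise, return \textsf{fail}. Lemma~\ref{lem:criterion} gives correctness. In particular, no entailment from the large set $\Lambda$ has to be checked. The total time is double-exponential.

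It is 2EXPTIME-hard to decide whether a finite set of guarded non-disjunctive existential rules is equivalent to a finite set of linear non-disjunctive ones \cite{CKP21}. By the case $\ell=1$ of Theorem~\ref{thm:linear}, allowing disjunction in the output does not change the answer.
\end{proof}

\subsection{The Size of Linear Rewritings}

We now prove Theorem~\ref{thm:size}. The predicates are $A_t$ and $B_t$ of arity $t+2$, for $0\leq t\leq3k$, and $R$ of arity $3k+2$. Every atom in the rules starts with the arguments $x,y$. We write $A_t[\bar u]$ for $A_t(x,y,\bar u)$, and similarly for the other predicates. For $0\leq t<3k$, the set $\Sigma_k$ has the rules
\[
A_t[\bar u]\ra A_{t+1}[\bar ux]\vee A_{t+1}[\bar uy],\qquad
B_t[\bar u]\ra B_{t+1}[\bar ux]\wedge B_{t+1}[\bar uy],
\]
except that $\vee$ and $\wedge$ are exchanged when $k\leq t<2k$. Here $\bar u$ is a tuple of distinct further variables. With $Q=\exists\bar u\,(R[\bar u]\wedge B_{3k}[\bar u])$, the two remaining rules are
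\begin{align}
A_{3k}[\bar u]&\ \ra\ R[\bar u]\vee B_0[\,],\label{eq:leaf}\\
A_0[\,]\wedge B_0[\,]&\ \ra\ Q.\label{eq:meet}
\end{align}

\paragraph{Step 1: A linear rewriting exists.} Let $W=\{x,y\}^k$. By the rules for $A_t$ and $B_t$:
\begin{itemize}
\item if $A_0[\,]$ holds, there are $i\in W$ and $g:W\ra W$ such that $A_{3k}[i\,j\,g(j)]$ holds for all $j\in W$;
\item if $B_0[\,]$ holds, there is $f:W\ra W$ such that $B_{3k}[i\,f(i)\,r]$ holds for all $i,r\in W$.
\end{itemize}
We claim that, given the other rules, \eqref{eq:meet} is equivalent to the linear rule
\begin{equation}\label{eq:big}
A_0[\,]\ \ra\ Q\ \vee\ \bigvee_{i\in W}\ \bigvee_{g:W\ra W}\ \bigwedge_{j\in W}R[i\,j\,g(j)].
\end{equation}
To derive \eqref{eq:big}, use \eqref{eq:meet} if $B_0[\,]$ holds, and use the first item and \eqref{eq:leaf} otherwise. To derive \eqref{eq:meet}, suppose that the disjunct of \eqref{eq:big} for $i,g$ holds, and take $f$ from the second item. The word $i\,f(i)\,g(f(i))$ witnesses $Q$.

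\paragraph{Step 2: Models and non-models.} From now on, brackets abbreviate the initial arguments $a,b$. Let $W=\{a,b\}^k$ and $N=|W|=2^k$.

For $i\in W$ and $g:W\ra W$, let $J_{i,g}$ consist of the facts $R[i\,j\,g(j)]$ for $j\in W$, and the facts $A_t[\bar u]$ for all prefixes $\bar u$ of these words. It is a model of $\Sigma_k$ and contains $A_0(a,b)$.

For $f:W\ra W$, call the words $i\,f(i)\,r$ with $i,r\in W$ the \emph{$f$-words}. Let $I_f$ have all facts over $\{a,b,c\}$, except for the facts $R[\bar u]$ where $\bar u$ is an $f$-word, and the facts $B_t[\bar u]$ where $\bar u$ is not a prefix of an $f$-word. Note that all facts that do not start with $a,b$ are present, and so is $B_0(a,b)$. The only violation of $\Sigma_k$ in $I_f$ is that of \eqref{eq:meet} at $(a,b)$. As $A_0$ occurs in no head, deleting $A_0(a,b)$ from $I_f$ gives a model.

Let $\Lambda$ be a set of linear dexrs equivalent to $\Sigma_k$. Each $I_f$ violates some $\lambda\in\Lambda$. The violation must use the fact $A_0(a,b)$, since otherwise it would survive the deletion. Hence $\lambda=\rho(\{A_0(a,b)\},G)$, where $G$ is a set of queries over $\{a,b\}$ that is determined by $\lambda$. All members of $G$ fail in every $I_f$ that violates $\lambda$.

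\paragraph{Step 3: Counting.} Fix such a rule $\lambda$. Every $J_{i,g}$ satisfies some member of $G$. Let $G_i$ consist of the members of $G$ that hold in $J_{i,g}$ for some $g$. A query $q\in G_i$ has no $B_t$-atoms, and its ground $R$-atoms have the form $R[i\,j\,r]$. Let $W(q)$ be the set of words $j$ that occur in the middle of these atoms. Two observations follow.
\begin{enumerate}
\item[(a)] The query $q$ holds in $J_{i,g}$ for at most a fraction $N^{-|W(q)|}$ of all functions $g$, since it prescribes $g$ on $W(q)$.
\item[(b)] If $I_f$ violates $\lambda$, then $f(i)\in W(q)$. Otherwise, sending all variables of $q$ to $c$ would satisfy $q$ in $I_f$.
\end{enumerate}
By (b), each $q\in G_i$ has a ground $R$-atom, and this atom determines $i$. So the sets $G_i$ are pairwise disjoint. By (a), each has at least $N$ members. Thus $|G|\geq N^2=4^k$.

If one of these rules has at least $2^N$ disjuncts, we are done. Otherwise, each has $|G|<2^N\leq N^{N/2}$, as $N\geq4$. By (a), every $G_i$ then has a member $q$ with $|W(q)|<N/2$. By (b), the rule is violated in at most $(N/2)^N$ of the $N^N$ structures $I_f$. Hence $\Lambda$ has at least $2^N$ rules.\qed

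\section{Future Work}

Two quantitative questions remain. For guarded axiomatizations, we have shown that the number of disjuncts must depend on the schema, but we have not found its exact worst-case value. Moreover, Proposition~\ref{prop:nosplit} shows that variables can be traded for disjuncts. It would be interesting to know which trade-offs occur, and whether the least number of disjuncts needed for a given guarded set is computable when the number of variables is unrestricted.

\appendix

\section{Proofs from Section~\ref{sec:main}}\label{app:main}

\subsection*{Proof of Proposition~\ref{prop:nosplit}}

Let $\Theta$ consist of the following $(3,1,2)$-dexrs, where $i\in[3]$:
\begin{gather*}
\exists y\,A(y),\qquad E(y,z)\ra C_1(z)\vee D(z),\qquad D(z)\ra C_2(z)\vee C_3(z),\\
E(y,z)\wedge A(y')\ra E(y',z),\qquad E(y,z)\wedge C_i(z)\wedge C_i(z')\ra E(y,z').
\end{gather*}
Put $\beta=C_1(x_1)\wedge C_2(x_2)\wedge C_3(x_3)$. In models of $\Theta$, the rules
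\[
\beta\wedge A(y)\ra\exists z\,E(y,z),\qquad
\beta\ra\exists y\exists z\,E(y,z),\qquad
\beta\ra\bigvee_{i\in[3]}\exists y\,E(y,x_i)
\]
are equivalent. The first implies the second because $A$ is non-empty, and the third clearly implies the second. Conversely, the first argument of an $E$-fact can be replaced by any element of $A$. Its second argument lies in some $C_i$, and so can be replaced by $x_i$. Let $\cC$ be axiomatized by $\Theta$ and any one of these rules. It has the three stated axiomatizations.

Let $I=\{A(b),C_1(a_1),C_2(a_2),C_3(a_3),D(a_2),D(a_3)\}$, so that $I\notin\cC$. Consider a $3$-anchor $(K,X)$ of $I$ with $X=\dom(K)$. If $X$ misses some $a_i$, then deleting the facts about $a_i$ from $I$ gives a member of $\cC$ that contains $K$. Otherwise, $X=\{a_1,a_2,a_3\}$. Take the inclusions of $K$ into the three structures $J_i=I\cup\{E(b,a_i)\}\in\cC$.

For $i\neq j$, the only $E$-fact of $P_{\{i,j\}}$ is $E((b,b),(a_i,a_j))$. It has two distinct arguments outside $X$. A substructure with at most one element outside $X$ thus has no $E$-fact, and $\pi_i$ maps it into $I$. Hence $P_{\{i,j\}}\ra_1I$. By Lemma~\ref{lem:pigeon} with $N=3$, $\cC$ is not axiomatizable by $(3,1,2)$-dexrs.

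Finally, suppose that a conjunction as in the statement exists. Each conjunct ignores one parameter. It holds for $\cC$ at the triple in which that parameter is raised by one, and so it holds at $(3,1,2)$. Then the whole conjunction holds at $(3,1,2)$, a contradiction.\qed

\subsection*{Proof of Theorem~\ref{thm:fo}}

Suppose that $\cC$ has such an axiomatization. The first two properties follow from Theorem~\ref{thm:old}, and definability is clear. Let $I$ be $n$-covered by $\cC$. The image $K$ of a rule body in $I$ is contained in some $J\in\cC$ that maps to $I$ while fixing $\dom(K)$. The head has witnesses in $J$, and their images are witnesses in $I$. So $I\in\cC$.

Conversely, let $\cC$ have the four properties, and let $\varphi$ define it. Let $\Sigma$ consist of the $(n,\omega,\omega)$-dexrs that are valid in $\cC$, and take a countable $I\models\Sigma$. Consider a finite set of facts $K\subseteq I$ with $|\dom(K)|\leq n$. If $G$ is a non-empty finite set of queries over $\dom(K)$ that fail in $I$, then $I$ violates $\rho(K,G)$, so this rule is not valid in $\cC$. By Lemma~\ref{lem:injective}, the following theory is finitely satisfiable: $\varphi$, the facts of $K$, the inequalities between distinct elements of $K$, and the negations of all queries over $\dom(K)$ that fail in $I$. It therefore has a countable model. We obtain $J_K\in\cC$ containing $K$, such that every query over $\dom(K)$ that holds in $J_K$ holds in $I$.

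Add the facts of all the $J_K$ to the elementary diagram of $I$. Name the elements of $J_K$ outside $\dom(K)$ by new constants, using different constants for different $K$. The resulting theory is countable, and each finite part of it is satisfiable in an expansion of $I$. Hence $I$ has a countable elementary extension $I'$ such that every $J_K$ maps to $I'$ while fixing $\dom(K)$.

Since $I'\models\Sigma$, we can repeat the construction. The union $I^*$ of the resulting elementary chain is countable and $n$-covered by $\cC$. So $I^*\models\varphi$, and therefore $I\models\varphi$. Thus $\Sigma$ entails $\varphi$, and by compactness so does a finite subset of $\Sigma$. (If $I$ has empty domain, then $J_\emptyset$ has no facts and we take $I'=I$. At most one further rule of $\Sigma$ is needed to exclude this structure.)\qed

\section{Proofs from Section~\ref{sec:guarded}}\label{app:guarded}

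\subsection*{Proof of the Lower Bound in Theorem~\ref{thm:guarded}}

Fix $N\geq2$. Let $\cC$ be axiomatized by the following $(3,1,2)$-dexrs, where $u,v\in[N]$:
\begin{gather*}
E(x,y)\ra\exists z\,(F(x,z)\wedge D_1(z)),\\
D_v(z)\ra B_v(z)\vee D_{v+1}(z)\quad(v<N),\qquad D_N(z)\ra B_N(z),\\
F(x,z)\wedge B_v(z)\wedge C_u(x)\ra C_v(x),\qquad F(x,z)\wedge B_v(z)\wedge E(x,y)\ra C_v(x).
\end{gather*}
Only the rules of the last form are not guarded. The whole set implies $E(x,y)\ra\bigvee_{u}C_u(x)$. Together with the guarded rules, this rule implies those of the last form. So $\cC$ has a guarded axiomatization.

Let $I$ consist of $E(a,b)$, $F(a,c)$, and all facts $D_v(c)$ and $B_v(c)$. Then $I\notin\cC$, while $I$ without $E(a,b)$ belongs to $\cC$. The only guarded anchor that contains $E(a,b)$ has $K=\{E(a,b)\}$. Take the inclusions of $K$ into
\[
J_v=\{E(a,b),F(a,c),D_1(c),\ldots,D_v(c),B_v(c),C_v(a)\}\in\cC\qquad(v\in[N]).
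\]
For $u\neq v$, the product $P_{\{u,v\}}$ has no fact with a predicate among $C_1,\ldots,C_N$, so $\pi_v$ maps it into $I$. By Lemma~\ref{lem:pigeon}, every guarded axiomatization has a rule with at least $N$ disjuncts.\qed

\section{Proofs from Section~\ref{sec:rewriting}}\label{app:rewriting}

\subsection*{Proof of Lemma~\ref{lem:types}}

We combine type elimination \cite{Pra79} with the tree-like models that are familiar from guarded logics \cite{BGO14,BCS15,BMMP16}. We give the argument in full because $K$ and $G$ may have exponential size.

Fix a pool of $2s$ constants that contains $\dom(K)$. Let $\cQ(X)$ be the set of queries over $X$ with at most $s$ atoms. For $|X|\leq s$, it has at most $2^{\mathrm{poly}(s)}$ members. We use the following notions.
\begin{itemize}
\item A \emph{type} is a pair $(X,\tau)$, where $X$ consists of at most $s$ constants from the pool and $\tau\subseteq\cQ(X)$. We require that $q\in\cQ(X)$ belongs to $\tau$ whenever all components of some $X$-instance of $q$ do.
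\item Types $(X,\tau)$ and $(X',\tau')$ \emph{agree} if $\tau$ and $\tau'$ have the same members in $\cQ(X\cap X')$.
\item A \emph{demand} of $(X,\tau)$ is a rule $\sigma\in\Sigma$ together with a map $h$ from its frontier to $X$, such that the body of $\sigma$ is empty or, instantiated by $h$, is a query in $\tau$.
\item The demand is \emph{met} by $(X',\tau')$ if the two types agree, $X'$ contains the image of $h$, and $h$ extends to a map into $X'$ that turns every atom of some disjunct of $\sigma$ into a ground atom of $\tau'$.
\end{itemize}
Start with all types, and repeatedly delete any type that has a demand met by no remaining type. This takes time $2^{2^{\mathrm{poly}(s)}}$. We claim that the required model exists iff some surviving type $(\dom(K),\tau)$ has all facts of $K$ in $\tau$ and $\tau\cap G=\emptyset$.

\paragraph{From a model to a type.} Let $M$ be such a model. Each injection $\iota:X\ra\dom(M)$, where $X$ consists of at most $s$ constants from the pool, defines a type: take the queries $q\in\cQ(X)$ for which $\iota(q)$ holds in $M$.

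For a demand $(\sigma,h)$ of this type, some disjunct of $\sigma$ has witnesses in $M$. Let $Y$ be the image of $h$. Name the witnesses outside $\iota(Y)$ by constants from the pool outside $X$. These constants and $Y$ form a set $X'$ of size at most $s$. We get an injection of $X'$ into $\dom(M)$ that coincides with $\iota$ on $X\cap X'=Y$, and its type meets the demand. So no type defined from $M$ is ever deleted. The inclusion of $\dom(K)$ defines the required type.

\paragraph{From a type to a model.} Build a tree whose root carries the given type. Give each node one child for each of its demands. The child carries a copy of a surviving type that meets the demand, in which the constants not shared with the parent are replaced by fresh ones. Write $(X_v,\tau_v)$ for the label of a node $v$. Adjacent labels agree, and the nodes that contain a given constant form a connected subtree. For a subtree $T$, let $M_T$ have the domain $\bigcup_{v\in T}X_v$, and let its facts be the ground atoms in the labels of $T$. Let $M$ be this structure for the whole tree.

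We show that, for every node $v$, each $q\in\cQ(X_v)$ that holds in $M$ belongs to $\tau_v$. Such a query holds in $M_T$ for a finite connected subtree $T$ containing $v$. We use induction on $|T|$, simultaneously for all $v$ and $q$.

Removing $v$ splits $T$ into subtrees $T_u$, one for each neighbour $u$ of $v$ in $T$. The domains of $M_{\{v\}}$ and of the $M_{T_u}$ pairwise intersect within $X_v$. Take the $X_v$-instance of $q$ given by Lemma~\ref{lem:split}, and one of its components. If the component holds in $M_{\{v\}}$ under an assignment that avoids $X_v$, then it is a ground atom of $\tau_v$. If it holds in some $M_{T_u}$, then its constants lie in $X_v\cap X_u$. It then belongs to $\tau_u$ by induction, and to $\tau_v$ by agreement. So all components belong to $\tau_v$, and hence so does $q$.

It follows that $M$ contains $K$ and satisfies no member of $G$. Finally, suppose that the body of $\sigma\in\Sigma$ holds in $M$ under some assignment. By frontier-guardedness, the image of the frontier lies in some $X_v$. By what we have just shown, this gives a demand of $v$. The child that meets it supplies witnesses for the head. Hence $M\models\Sigma$.\qed

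\end{document}
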